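# Distributed Measurement of Additive Observables and Two-Message Simulation of Bipartite Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** An encoder and a decoder share $n$ copies of a bipartite quantum state. After one message, the decoder must report a sum of $n$ joint observables, such as the total energy, to within $\Delta_n$. For full-rank sources that commute with the observable, the optimal entanglement-assisted rate is determined in closed form, except at finitely many critical orders of $\Delta_n$. The rate is a staircase: a tolerance between $n^{1/(2k+2)}$ and $n^{1/(2k)}$ costs exactly as much as transferring an algebra generated by commutators of depth less than $k$. Only the first step occurs for classical sources. The converse method also determines the entanglement and communication costs of implementing a bipartite unitary with two messages. This removes the condition of Wakakuwa, Soeda and Murao that the error vanish faster than $n^{-4}$.

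## I. Introduction

Consider $n$ copies of a bipartite quantum system, with the parts $A^n$ at an encoder and the parts $B^n$ at a decoder. The decoder receives one message and must announce the value of $F_n=\sum_{i=1}^nF^{(i)}$, where $F^{(i)}$ is a fixed joint observable acting on the $i$th copy. Transferring all of $A^n$ by state redistribution [12] suffices, but the answer has only $O(\log n)$ bits. We ask which part of $A^n$ must be sent, and how this depends on the required accuracy.

Earlier work falls into two groups. For classical sources, Han and Kobayashi [2] and Orlitsky and Roche [3] treated symbol-wise functions. Ahlswede and Csiszár [4] showed that a function with very few values can require the full Slepian–Wolf rate [1]. Kuzuoka and Watanabe [5] found the optimal rate for a class of functions that includes sums, when the source is positive.

For quantum sources, optimal rates are known for measurements acting on the encoder's system alone [6], [7]. For measurements on both systems, there are bounds on the entanglement cost [9], and there are achievable regions for which a converse is lacking [8]. The closest result is due to Wakakuwa, Soeda and Murao [10]. They determined the cost of applying a bipartite unitary to $n$ pairs with one message in each direction, but their converse requires an error of $o(n^{-4})$. Their proof that more rounds save entanglement [11] also assumes a rapidly vanishing error.

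To our knowledge, the optimal rate for an additive joint observable was not known, and the condition in [10] had not been removed.

### A. Contributions

Theorem 1 gives the optimal rate for every observable and every full-rank source that commutes with it. This includes all Gibbs states. The theorem covers exact measurement and every tolerance $n^\alpha$, apart from finitely many critical exponents $\alpha=1/(2k)$.

As an illustration, suppose that Alice holds $n$ maximally mixed qubits and that Bob holds a random list of $n$ bases, each chosen from two mutually unbiased ones. Bob wants the number of "+" outcomes when the qubits are measured in his bases. For tolerance $n^\alpha$, the optimal rate is $0$ bits if $\alpha>1/2$, one bit if $1/4<\alpha<1/2$, and two bits if $\alpha<1/4$.

Theorem 2 proves the formula of [10] for errors that vanish arbitrarily slowly.

Our converses use a technique of [5]: the side information is altered at some positions, at a price controlled by positivity of the source, to show that the message carries more than the function value. We also use the duality between what a decoder can implement and what the environment retains [18], [19]. The new ingredient is Lemma 1, which detects an effect of order $t^k$ on each copy as soon as $nt^{2k}\to\infty$.

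### B. Organization of Paper

Section II states the problem, and Section III explains the exponent $1/4$ in the example above. Additive observables are treated in Section IV and unitary gates in Section V. Section VI lists what remains open. The lemmas are proved in the appendices.

### C. Notation

All systems are finite-dimensional. We write $d_A$ for the dimension of $A$, $\mathcal L(A)$ for its operators, and $\pi$ for a maximally mixed state. The trace, Hilbert–Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$, and $\mathrm{ad}_x(y)=[x,y]$. The *slices* of $y\in\mathcal L(AB)$ are the operators $\mathrm{tr}_B[(1\otimes b)y]$ with $b\in\mathcal L(B)$.

A state $\sigma$ on $AB$ has the purification $|\sigma^{1/2}\rangle=(\sigma^{1/2}\otimes1)\sum_x|x\rangle|x\rangle$, where $x$ runs over a product basis and the reference is $R=R_AR_B$. If $y$ commutes with $\sigma$, then
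$$(y\otimes 1)|\sigma^{1/2}\rangle=(1\otimes y^{\mathsf T})|\sigma^{1/2}\rangle.\tag{1}$$

Entropy is $H$, mutual information is $I(\cdot\wedge\cdot)$, and logarithms are binary. Constants $C$ may change from line to line, but they never depend on $n$ or on the code.

## II. Problem Formulation

Fix a Hermitian $F\in\mathcal L(AB)$, and let $F_n=\sum_z z\Pi_z$ be the spectral decomposition of the sum.

**Definition 1 (Stationary Positive Source).** A state $\rho$ on $AB$ is a stationary positive source if it has full rank and $[\rho,F]=0$. We put $\psi=|\rho^{1/2}\rangle$.

A code uses an arbitrary shared state on $A_0B_0$. The encoder measures $A^nA_0$ and sends the outcome $M\in\mathcal M_n$. The decoder measures $B^nB_0$, depending on $M$, and obtains a real number $\hat z$ from a finite set. If $\{\Lambda_{\hat z}\}$ is the resulting POVM on $A^nB^n$, the error probability at tolerance $\Delta_n$ is
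$$\varepsilon_n=\sum_{|\hat z-z|>\Delta_n}\mathrm{tr}\big[\Lambda_{\hat z}\Pi_z\rho^{\otimes n}\Pi_z\big].$$
Thus the output is compared with an ideal measurement made beforehand, which leaves a stationary source unchanged on average. By (1), we may equally run the code on $\psi^{\otimes n}$ and obtain $z$ by measuring $F_n^{\mathsf T}$ on $R^n$.

**Definition 2.** The optimal rate $R^*(\rho,F,\boldsymbol\Delta)$ for $\boldsymbol\Delta=(\Delta_n)$ is the infimum of $\limsup\frac1n\log|\mathcal M_n|$ over sequences of codes with $\varepsilon_n\to0$.

By teleportation and superdense coding, the optimal rate in qubits is half of this.

We describe the encoding by an isometry $V:A^n\to WE$, which includes the preparation of the shared state. Here $W=B_0M$, and $E$ is everything the encoder retains, including a copy of $M$. After adding a pure ancilla to $W$, we may assume that the decoder measures a Hermitian operator $\hat F$ on $WB^n$.

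In the pure state $V\psi^{\otimes n}$, the system $B_0$ is independent of $B^nR^n$, and $M$ is classical once $E$ is discarded. Hence
$$\log|\mathcal M_n|\ \ge\ I(R^n\wedge W|B^n)\ =\ nI(R\wedge A)_\psi-I(R^n\wedge E).\tag{2}$$
A converse therefore amounts to an upper bound on what the encoder can retain.

## III. Motivating Idea

This section is heuristic and is not used in the proofs. The example of Section I-A is $F=Z\otimes Z+X\otimes1$ with $\rho=\pi$, where $X,Z$ are Pauli matrices. Bob's bit selects one of the observables $X\pm Z$.

Alice can measure $\sum_iX_i$ with resolution $w$, then measure every $Z_i$, and send the results at rate one. The first measurement rotates all her qubits by a common random angle of order $1/w$. This changes $\sum_iZ_i\otimes Z_i$ by about $\sqrt n/w$. The total error $w+\sqrt n/w$ is at best of order $n^{1/4}$.

Conversely, suppose that Bob attains tolerance $\Delta$. By applying $e^{it\hat F}$ he can simulate $e^{itF_n}$ for $t\ll1/\Delta$, and this cannot affect Alice's records. Suppose she has kept a record of $Z_i$ at a constant fraction of the positions. Under the evolution, $Z\otimes1$ starts to act on $B$ at order $t^2$, so the total squared effect is of order $nt^4$. This is large when $\Delta\ll n^{1/4}$. In that range she can keep no such record and must send the whole qubit.

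## IV. Results for Additive Observables

### A. Commutator Algebras

Write $F=F_A\otimes1+F_I$, where $F_A=\mathrm{tr}_BF/d_B$. Then $\mathrm{tr}_BF_I=0$.

**Definition 3.** Let $\mathcal A_0=\mathbb C1$. For $k\ge1$, let $\mathcal A_k\subseteq\mathcal L(A)$ be the unital $*$-algebra generated by $\mathrm{ad}_{F_A}^{\,j}(s)$, where $0\le j<k$ and $s$ is a slice of $F_I$.

For $k\ge1$, the Leibniz rule shows that $\mathcal A_{k+1}$ is generated by $\mathcal A_k$ and $[F_A,\mathcal A_k]$. The chain is therefore constant from some index $1\le\kappa\le d_A^2$ on, and $[F_A,\mathcal A_\kappa]\subseteq\mathcal A_\kappa$.

For a unital $*$-algebra $\mathcal A\subseteq\mathcal L(A)$, let $\mathcal D_{\mathcal A}(x)=\int uxu^\dagger du$ be the average over its unitary group. This is the Hilbert–Schmidt projection onto the commutant $\mathcal A'$. Define
$$r_\rho(\mathcal A)=I(R\wedge A)_\psi-I(R\wedge A)_{\mathcal D_{\mathcal A}(\psi)}.\tag{3}$$

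To interpret (3), decompose $A=\bigoplus_j a_j\otimes\bar a_j$ so that $\mathcal A=\bigoplus_j\mathcal L(a_j)\otimes1$. Put $\hat A=\bigoplus_ja_j$ and $\bar A=\bigoplus_j\bar a_j$, and let $\Theta:A\to\hat A\bar A$ be the natural inclusion. After $\Theta$, the algebra $\mathcal A$ acts on $\hat A$ and its commutant acts on $\bar A$.

**Proposition 1.** We have $r_\rho(\mathcal A)=I(\hat A\wedge R|B)_{\Theta\psi}$. With $p_j=\dim(a_j\otimes\bar a_j)/d_A$, we also have
$$r_\pi(\mathcal A)=H(p)+2\sum_jp_j\log\dim a_j .$$

*Proof.* If $x_j$ is the $j$th diagonal block of $x$, then $\mathcal D_{\mathcal A}(x)=\bigoplus_j\pi_{a_j}\otimes\mathrm{tr}_{a_j}x_j$. This output and the system $\bar A$ can each be produced from the other. Thus
$$r_\rho(\mathcal A)=I(R\wedge\hat A\bar A)-I(R\wedge\bar A)=I(\hat A\wedge R|\bar A),$$
which equals $I(\hat A\wedge R|B)$ by purity. For $\rho=\pi$, (3) is the entropy of the Choi state of $\mathcal D_{\mathcal A}$, which is read off from the block form. ∎

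We next describe how $\mathcal A_k$ appears in the time evolution. Define a Hilbert–Schmidt contraction on $\mathcal L(A)$ by
$$\mathcal S_t(x)=\frac1{d_B}\mathrm{tr}_B\big[e^{itF}(x\otimes1)e^{-itF}\big].$$

**Lemma 1.** Fix $k\ge1$ and put $\mathcal D=\mathcal D_{\mathcal A_k}$. There is a constant $C$, depending only on $F$ and $k$, with the following property. Let $m\ge1$ and $0<\tau\le1$, and let $K$ be an operator on $A^m$ and an arbitrary further system, with $\|K\|_2=1$. Then
$$\sum_{i=1}^m\|K-\mathcal D^{(i)}K\|_2^2\le C\Big(m\sum_{l=1}^k\sqrt{1-\|\mathcal S_{l\tau}^{\otimes m}K\|_2^2}+m\tau^2+\tau^{-2k}\Big).$$

The proof is in Appendix B.

### B. Coding Theorem

**Theorem 1.** Let $\rho$ be a stationary positive source.

1. If $\Delta_n=\omega(\sqrt n)$, then $R^*(\rho,F,\boldsymbol\Delta)=0$.
2. If $k\ge1$, $\Delta_n=\omega(n^{1/(2k+2)})$ and $\Delta_n=o(n^{1/(2k)})$, then $R^*(\rho,F,\boldsymbol\Delta)=r_\rho(\mathcal A_k)$.
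3. If $\Delta_n=o(n^{1/(2\kappa)})$, and in particular if $\Delta_n=0$, then $R^*(\rho,F,\boldsymbol\Delta)=r_\rho(\mathcal A_\kappa)$.

**Example 1.** Let $\rho$ and $F$ be diagonal, given by a positive distribution $P_{XY}$ and a real function $f(x,y)$. Call $x$ and $x'$ equivalent if $f(x,\cdot)-f(x',\cdot)$ is constant. Every $\mathcal A_k$ with $k\ge1$ consists of the functions of the class $[x]$, and the rate is $H([X]|Y)$. For $\Delta_n=0$, this is the rate that [5] gives for classical codes.

**Example 2.** For $F=Z\otimes Z+X\otimes1$ and $\rho=\pi$, we have $\mathcal A_1=\mathrm{span}\{1,Z\}$ and $\mathcal A_2=\mathcal L(A)$. Proposition 1 gives the rates $1$ and $2$ stated in Section I-A.

**Example 3.** Let $F=\sum_{j=0}^{\ell-1}\vec\sigma_j\cdot\vec\sigma_{j+1}$ be a Heisenberg chain. Let $B$ be spin $0$, let $A$ be the other spins, and let $\rho$ be a Gibbs state. The slices of $F_I$ generate the operators on spin $1$, and each further commutator adds the next spin. Thus, for $k\le\ell$, the algebra $\mathcal A_k$ consists of all operators on the first $k$ spins, and
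$$r_\rho(\mathcal A_k)=H(A_1\cdots A_k|B)+H(A_1\cdots A_k|A_{k+1}\cdots A_\ell).$$
At infinite temperature this equals $2k$. The staircase can therefore have any number of steps.

### C. Proof of Theorem 1

It suffices to prove the converse
$$R^*\ge r_\rho(\mathcal A_k)\quad\text{if }k\ge1\text{ and }\Delta_n=o(n^{1/(2k)}),\tag{4}$$
and the two direct statements
$$R^*\le r_\rho(\mathcal A_\kappa)\quad\text{if }\Delta_n=0,\tag{5}$$
$$R^*\le r_\rho(\mathcal A_k)\quad\text{if }k\ge0\text{ and }\Delta_n=\omega(n^{1/(2k+2)}).\tag{6}$$

*Converse part.* Take codes with $\varepsilon_n\to0$, and put $\mathcal D=\mathcal D_{\mathcal A_k}$.

For $S\subseteq\{1,\dots,n\}$ and $i\notin S$, define a channel $\mathcal N_{S,i}:A\to ER_S$ as follows. It places its input at position $i$, places $\psi$ at every other position, applies $V$, and keeps only $ER_S$. Let $J$ denote the normalized Choi state, with reference $R_{A_i}$, and put
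$$a(S,i)=\|J(\mathcal N_{S,i})-J(\mathcal N_{S,i}\circ\mathcal D)\|_1.\tag{7}$$
Let $\bar a$ be the mean of $a(S,i)$ when $i$ is uniform and $S$ is its set of predecessors in a uniformly random order. By (2) and Lemma 3 in Appendix A, it is enough to show that $\bar a\to0$.

Set $\tau=\big(n^{1/(2k)}(\Delta_n+1)\big)^{-1/2}$. Then $\tau\to0$, $\tau\Delta_n\to0$ and $n\tau^{2k}\to\infty$. Let
$$N_t=e^{it\hat F}V-Ve^{itF_n}.$$
On the range of $\Pi_z$ we have $N_t=(e^{it\hat F}-e^{itz})V$. Since $\rho^{\otimes n}=\sum_z\Pi_z\rho^{\otimes n}\Pi_z$, it follows that
$$\mathrm{tr}[N_t^\dagger N_t\rho^{\otimes n}]=\mathbb E|e^{it\hat z}-e^{itz}|^2\le t^2\Delta_n^2+4\varepsilon_n.\tag{8}$$

We now replace the source at some positions. Because $\rho$ has full rank, we can write $\rho=\lambda\pi+(1-\lambda)\rho'$, where $0<\lambda<1$ and $\rho'$ is a state commuting with $F$.

Fix $S$, and let $G$ contain each position outside $S$ independently with probability $\lambda$. Let $\sigma_G$ be the product state equal to $\rho$ on $S$, to $\pi$ on $G$, and to $\rho'$ elsewhere. Its mean is $\rho^{\otimes n}$. Hence the numbers $e_l=\|N_{l\tau}\sigma_G^{1/2}\|_2$ satisfy
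$$\mathbb E\,e_l^2\le k^2\tau^2\Delta_n^2+4\varepsilon_n,\qquad 1\le l\le k.\tag{9}$$

Let $\omega_G$ be the marginal of $V|\sigma_G^{1/2}\rangle$ on $E$, $R_S$ and the systems $R_{A_i}$ with $i\in G$. Since $V$ does not act on $B^n$, the marginal on $ER_SR_G$ is $\omega_G\otimes\pi$. The last factor is on the systems $R_{B_i}$ with $i\in G$.

For $t=l\tau$, the vectors $e^{it\hat F}V|\sigma_G^{1/2}\rangle$ and $Ve^{itF_n}|\sigma_G^{1/2}\rangle$ are at distance $e_l$. The first still has marginal $\omega_G\otimes\pi$. By (1), the marginal of the second is its conjugate by $u=(e^{itF^{\mathsf T}})^{\otimes(S\cup G)}$. Therefore
$$\|u(\omega_G\otimes\pi)u^\dagger-\omega_G\otimes\pi\|_1\le2e_l .$$
Put $K=\omega_G^{1/2}$. The Powers–Størmer inequality $\|x^{1/2}-y^{1/2}\|_2^2\le\|x-y\|_1$ for $x,y\ge0$ [16] gives
$$\|u(K\otimes\pi^{1/2})u^\dagger-K\otimes\pi^{1/2}\|_2^2\le2e_l.\tag{10}$$

Let $\tilde{\mathcal S}_t$ and $\tilde{\mathcal D}$ be the maps on $\mathcal L(R_A)$ formed from $F^{\mathsf T}$, whose $k$th algebra is $\mathcal A_k^{\mathsf T}$. Project the unit vector $u(K\otimes\pi^{1/2})u^\dagger$ onto the operators of the form $K'\otimes\pi^{1/2}$. The projection has norm $\|\tilde{\mathcal S}_t^{\otimes G}K\|_2$, because conjugation on $R_S$ preserves norms. Since $K\otimes\pi^{1/2}$ belongs to this subspace, (10) yields
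$$1-\|\tilde{\mathcal S}_{l\tau}^{\otimes G}K\|_2^2\le2e_l .$$
Lemma 1, (9) and Jensen's inequality now give, for every $S$,
$$\mathbb E\sum_{i\in G}\|K-\tilde{\mathcal D}^{(i)}K\|_2^2\le n\gamma_n,\tag{11}$$
where
$$\gamma_n=C\Big((\tau^2\Delta_n^2+\varepsilon_n)^{1/4}+\tau^2+\frac1{n\tau^{2k}}\Big)\longrightarrow0 .$$

A unitary $v\in\mathcal A_k^{\mathsf T}$ acting on $R_{A_i}$ commutes with $\tilde{\mathcal D}^{(i)}K$. Thus
$$\|v\omega_Gv^\dagger-\omega_G\|_1\le2\|vKv^\dagger-K\|_2\le4\|K-\tilde{\mathcal D}^{(i)}K\|_2 .$$
Averaging over $v$ gives
$$\|\omega_G-\tilde{\mathcal D}^{(i)}\omega_G\|_1\le4\|K-\tilde{\mathcal D}^{(i)}K\|_2.\tag{12}$$

Conditionally on $i\in G$, the mean marginal of $\omega_G$ on $ER_SR_{A_i}$ is $J(\mathcal N_{S,i})$. Applying $\tilde{\mathcal D}^{(i)}$ turns it into $J(\mathcal N_{S,i}\circ\mathcal D)$. By convexity, (11) and (12),
$$\sum_{i\notin S}a(S,i)^2\le16n\gamma_n/\lambda .$$
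In a random order, $|S|$ is uniform on $\{0,\dots,n-1\}$, and given $S$, the position $i$ is uniform outside $S$. Hence
$$\bar a\le\frac4n\sum_{j=0}^{n-1}\sqrt{\frac{n\gamma_n}{\lambda(n-j)}}\le8\sqrt{\gamma_n/\lambda}\longrightarrow0 .$$
This proves (4). ∎

*Direct part.* We first prove (5). Put $\mathcal A=\mathcal A_\kappa$ and $F'=\mathcal D_{\mathcal A}(F_A)\in\mathcal A'$. Since $[F_A,\mathcal A]\subseteq\mathcal A$,
$$F_A-F'=\int[F_A,u]u^\dagger du\in\mathcal A .$$
Thus $F=F'\otimes1+F''$ with $F''\in\mathcal A\otimes\mathcal L(B)$.

By Lemma 4, the encoder can transfer $\hat A^n$ with vanishing error at any rate above $r_\rho(\mathcal A)$. She also measures $\sum_iF'^{(i)}$ on $\bar A^n$ and sends the outcome, which takes at most $(n+1)^{d_A}$ values. The decoder measures $\sum_iF''^{(i)}$ on $\hat A^nB^n$ and adds the two outcomes. With an ideal transfer the sum equals $z$, and (5) follows.

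To prove (6), we may assume $\Delta_n\le n$. Set $\tau=(n^{1/(2k+2)}\Delta_n)^{-1/2}$, so that $\tau\Delta_n\to\infty$ and $n\tau^{2k+2}\to0$.

We use the standard interaction picture. The unitary $v_t=e^{itF}e^{-itF_A}$ satisfies $\dot v_t=iv_tg(t)$, where $g(t)=e^{itF_A}F_Ie^{-itF_A}$. The Taylor polynomial
$$g_k(t)=\sum_{0\le j<k}\frac{(it)^j}{j!}\,\mathrm{ad}^{\,j}_{F_A\otimes1}(F_I)$$
is Hermitian and lies in $\mathcal A_k\otimes\mathcal L(B)$. Hence the solution of $\dot w_t=iw_tg_k(t)$ with $w_0=1$ is a unitary in this algebra. Differentiating $v_tw_t^\dagger$ gives $\|v_t-w_t\|\le Ct^{k+1}$ for $0\le t\le1$.

The unitary $y_t=e^{-itF}w_te^{itF_A}$ therefore satisfies
$$|\mathrm{tr}\,\rho y_t|\ge1-\tfrac12\|y_t-1\|^2\ge1-Ct^{2k+2}.$$
Multiply $w_t$ by a phase so that $\mathrm{tr}\,\rho y_t\ge0$. Then, for $0\le t\le\tau$,
$$\big\|(w_te^{itF_A})^{\otimes n}\psi^{\otimes n}-e^{itF_n}\psi^{\otimes n}\big\|^2=2-2(\mathrm{tr}\,\rho y_t)^n\le Cn\tau^{2k+2}\longrightarrow0.\tag{13}$$

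The code performs phase estimation [17]. Let $t_0=1/(n(\|F\|+1))$ and $L=\lceil\tau/t_0\rceil=O(n)$.

1. The encoder prepares a clock $L^{-1/2}\sum_{0\le l<L}|l\rangle$ and applies $(e^{ilt_0F_A})^{\otimes n}$ controlled on $l$.
2. She transfers $\hat A^n$ for the algebra $\mathcal A_k$ by Lemma 4, and teleports the clock with $O(\log n)$ bits.
3. The decoder applies $w_{lt_0}^{\otimes n}$ to $\hat A^nB^n$, controlled on $l$. He measures the clock in the Fourier basis, obtains $\hat\theta\in\frac{2\pi}L\mathbb Z\cap(-\pi,\pi]$, and outputs $\hat z=\hat\theta/t_0$.

The input to the transfer has as its $A^nB^n$-marginal a mixture of the states $(e^{itF_A}\rho e^{-itF_A})^{\otimes n}$ with $0\le t\le\tau$. Since $\rho$ has full rank, this marginal is at most $(1+C\tau)^n\rho^{\otimes n}$. Lemma 4 bounds the transfer error by $(1+C\tau)^n2^{-cn}$, which tends to zero.

By (13), the state before the final measurement is therefore within $o(1)$ of
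$$L^{-1/2}\sum_l|l\rangle\otimes\Theta^{\otimes n}e^{ilt_0F_n}\psi^{\otimes n}.$$
In this state, given $z$, the clock has phase $zt_0\in(-1,1)$. An outcome at circular distance $x$ from $zt_0$ has probability $O((Lx)^{-2})$. Summing over $x>\Delta_nt_0$, and noting that $\Delta_nt_0\le1$, gives
$$\Pr(|\hat z-z|>\Delta_n)=O\big(1/(\tau\Delta_n)\big)\longrightarrow0 .$$
This proves (6). ∎

## V. Results for Bipartite Gates

### A. Two-Message Protocols

We turn to the task of [10]. Let $U$ be a unitary on $AB$. The input is $\Phi^{\otimes n}$, where $\Phi=|\pi^{1/2}\rangle$, and the parties share a maximally entangled state of rank $D_n$ on $A_0B_0$.

Alice applies an instrument and sends $M\in\mathcal M_n$. Bob applies an instrument and sends $M'\in\mathcal M_n'$. Alice then applies a channel. The output must be within trace norm $\varepsilon_n$ of $(U\Phi)^{\otimes n}$ tensored with a maximally entangled state of rank $D_n'$ on $A_1B_1$.

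**Definition 4.** A triple $(e,r_1,r_2)$ is achievable if there are protocols with $\varepsilon_n\to0$ and $\log(D_nD'_n)=O(n)$ for which the upper limits of
$$\tfrac1n\log(D_n/D_n'),\qquad\tfrac1n\log|\mathcal M_n|,\qquad\tfrac1n\log|\mathcal M'_n|$$
are at most $e$, $r_1$ and $r_2$, respectively.

Let $\mathcal A_U$ be the unital $*$-algebra generated by the slices of $U^\dagger(1\otimes b)U$, where $b\in\mathcal L(B)$.

### B. Coding Theorem

**Theorem 2.** A triple $(e,r_1,r_2)$ is achievable if and only if $\min\{e,r_1,r_2\}\ge r_\pi(\mathcal A_U)$.

In [10] this threshold is expressed as a Markovianizing cost. Achievability is due to that paper. The new part is the converse without a condition on how fast $\varepsilon_n$ vanishes.

**Example 4.** For $U=e^{i\theta Z\otimes Z}$ with $\sin2\theta\ne0$, we have $\mathcal A_U=\mathrm{span}\{1,Z\}$. Every two-message protocol thus needs one ebit per pair. For suitable $\theta$, a further message brings the cost below one ebit [11], so this separation holds for every vanishing error.

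### C. Proof of Theorem 2

Write $r=r_\pi(\mathcal A_U)$.

*Converse part.* Dilate the three operations to isometries, and let $V:A^n\to WE$ describe the first, as in Section II. Just before Alice's last operation, the marginal on $ER^n$ is $\omega\otimes\pi$. Here $\omega$ is the state of $ER_A^n$ produced by $V$.

By Uhlmann's theorem, the final vector is within $\sqrt{\varepsilon_n}$ of $(U\Phi)^{\otimes n}\otimes\chi$ for some unit vector $\chi$. For a unitary $b$ on $B$, put $y_b=U^\dagger(1\otimes b)U$. By (1), applying $b$ to Bob's $i$th output has the same effect on the ideal vector as applying $y_b^{\mathsf T}$ to $R_i$. On the actual vector, the two results differ by at most $2\sqrt{\varepsilon_n}$.

Both operators commute with Alice's last isometry, so the same bound holds before it. Since $b$ does not act on $ER^n$, conjugation by $y_b^{\mathsf T}$ on $R_i$ changes $\omega\otimes\pi$ by at most $4\sqrt{\varepsilon_n}$ in trace norm. With $K=\omega^{1/2}$, the Powers–Størmer inequality gives
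$$\big\|[y_b^{\mathsf T},K\otimes\pi^{1/2}]\big\|_2^2\le4\sqrt{\varepsilon_n}.$$

Let $b$ range over a basis of unitaries. The fixed linear map $x\mapsto([y_b^{\mathsf T},x\otimes1])_b$ on $\mathcal L(R_A)$ has kernel $(\mathcal A_U^{\mathsf T})'$. It is bounded below on the orthogonal complement, and this remains true after tensoring with an identity map. Hence
$$\big\|K-\mathcal D_{\mathcal A_U^{\mathsf T}}^{(i)}K\big\|_2\le C\varepsilon_n^{1/4}\qquad\text{for every }i.$$
As in (12), the quantities (7) for $\mathcal A_U$ are at most $C\varepsilon_n^{1/4}$. Lemma 3 gives
$$I(R^n\wedge E)\le n(2\log d_A-r)+o(n).\tag{14}$$

Together with (2), this gives $r_1\ge r$.

In the final state, $I(R^n\wedge A^n)\ge2n\log d_A-o(n)$ by the continuity bound (15) below. By data processing, this quantity is at most $I(R^n\wedge E)+\log|\mathcal M_n'|$. Thus (14) gives $r_2\ge r$.

Finally, after the first step and given $M$, the state on $EB_0R_A^n$ is pure. By purity, (14) also says that $I(R_A^n\wedge W)\ge nr-o(n)$. The average entanglement between Alice and all other systems is therefore
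$$H(B_0R_A^n|M)=H(B_0|M)+H(R_A^n|W)\le\log D_n+n\log d_A-nr+o(n).$$
Entanglement of formation is convex, does not increase under local operations and classical communication [20], and is at least the coherent information. The left side is thus at least $-H(A^nA_1|B^nB_1R^n)$ in the final state. By (15), this is at least $n\log d_A+\log D_n'-o(n)$. Hence $e\ge r$. ∎

*Direct part.* We include the construction for completeness. For $x\in\mathcal A_U'$, the operator $U(x\otimes1)U^\dagger$ commutes with $1\otimes\mathcal L(B)$, so it equals $\alpha(x)\otimes1$. The map $\alpha$ is a trace-preserving representation of $\mathcal A_U'$, and hence $\alpha(x)=vxv^\dagger$ for a unitary $v$. Therefore $(v^\dagger\otimes1)U\in\mathcal A_U\otimes\mathcal L(B)$. On the $j$th block, it acts as a unitary $U_j$ on $a_jB$.

Alice projects onto the $p$-typical sequences of block labels. She gives Bob a coherent copy of the sequence, using $nH(p)+o(n)$ ebits and as many bits. Controlled on the sequence, she embeds the factors $a_{j_1}\cdots a_{j_n}$ in $n\sum_jp_j\log\dim a_j+o(n)$ qubits, which she teleports.

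Bob applies the $U_{j_i}$ and teleports the qubits back. He measures his copy of the sequence in the Fourier basis and sends the outcome. Alice removes the resulting phase, undoes the embedding, and applies $v^{\otimes n}$. By Proposition 1, each of the three costs is $nr+o(n)$. ∎

## VI. Conclusion

The accuracy with which an additive observable is measured determines how many commutators of the interaction the encoder must supply. The same passage from approximate invariance to an entropy bound gives the two-message cost of a bipartite gate.

Several cases remain open. When $\Delta_n$ is exactly of order $n^{1/(2k)}$, our bounds give only $r_\rho(\mathcal A_{k-1})\le R^*\le r_\rho(\mathcal A_k)$. We have not treated sources that are singular or fail to commute with $F$. We have also not proved a strong converse for either theorem.

## Appendix A: Technical Lemmas

**Lemma 2.** Let $\Lambda$ be a difference of two channels on a system $Q$, and let $\sigma$ be a full-rank state on $Q$. If a state $\varphi_{QQ'}$ satisfies $\varphi_Q\le\mu\sigma$, then
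$$\|\Lambda(\varphi)\|_1\le\mu\,\big\|\Lambda(|\sigma^{1/2}\rangle\langle\sigma^{1/2}|)\big\|_1 .$$

*Proof.* We may assume that $\varphi$ is pure. Then $|\varphi\rangle=\sqrt\mu\,(1\otimes T)|\sigma^{1/2}\rangle$, and the hypothesis says that $\|T\|\le1$. Conjugation by $T$ commutes with $\Lambda$ and does not increase the trace norm. ∎

We use the following continuity bound [15]. If two states on $QQ'$ are within trace norm $x$, their values of $H(Q|Q')$ differ by at most
$$\eta_{d_Q}(x)=2x\log d_Q+(1+x)\log(1+x)-x\log x.\tag{15}$$
This function is increasing and concave, and it tends to $0$ with $x$.

**Lemma 3.** For any isometry $V:A^n\to WE$ and any unital $*$-algebra $\mathcal A$, define $\bar a$ as after (7), with $\mathcal D=\mathcal D_{\mathcal A}$. Then
$$\tfrac1nI(R^n\wedge E)\le I(R\wedge A)_\psi-r_\rho(\mathcal A)+\eta_{d_Ad_B}(d_A\bar a).$$

*Proof.* Fix an order, and let $S_i$ be the set of predecessors of $i$. Since the $R_i$ are independent,
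$$I(R^n\wedge E)=\sum_iI(R_i\wedge ER_{S_i}).$$
The $i$th term is evaluated on $\mathcal N_{S_i,i}(\psi_{AR})$. By Lemma 2 with $\sigma=\pi$ and $\mu=d_A$, this state is within $d_A\,a(S_i,i)$ of $\mathcal N_{S_i,i}\mathcal D(\psi_{AR})$. The two states have the same marginal on $R_i$.

By data processing, the mutual information of the second state is at most $I(R\wedge A)_{\mathcal D(\psi)}$. Now apply (15), average over the order, and use concavity and (3). ∎

**Lemma 4.** Let $\rho$ have full rank, and let $r>r_\rho(\mathcal A)$. There is $c>0$ such that, for all large $n$, a one-way entanglement-assisted protocol with at most $nr$ bits simulates applying $\Theta^{\otimes n}$ and handing $\hat A^n$ to the decoder. On every input whose $A^nB^n$-marginal is at most $\mu\rho^{\otimes n}$, its trace-norm error, including any reference, is at most $\mu2^{-cn}$.

*Proof.* We use two published results.

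The first is one-shot state redistribution [13]. There is an absolute constant $c_0$ with the following property. For a pure state on $\hat A\bar ABR$ and small $\delta>0$, a party holding $\hat A\bar A$ can transfer $\hat A$ to the holder of $B$ with error at most $c_0\delta^{1/c_0}$, using shared entanglement and at most
$$\tfrac12\big[H^\delta_{\max}(\hat A|B)-H^\delta_{\min}(\hat A|BR)\big]+c_0\log(1/\delta)$$
qubits.

The second is the asymptotic equipartition property [14]. For $n$ copies of a fixed state, with $n$ large and $1\le\log(1/\delta)\le n/4$, the bracket is at most $nI(\hat A\wedge R|B)+O\big(\sqrt{n\log(1/\delta)}\big)$.

Apply these results to $(\Theta\psi)^{\otimes n}$ with $\delta=2^{-\beta n}$, for a small constant $\beta>0$, and teleport the qubits. By Proposition 1, this proves the claim for the input $\psi^{\otimes n}$. Lemma 2 extends it to the other inputs. ∎

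## Appendix B: Proof of Lemma 1

Let $\mathcal P$ be the orthogonal projection of $\mathcal L(AB)$ onto the complement of $\mathcal L(A)\otimes1$, and put $L_jx=\mathcal P\,\mathrm{ad}_F^{\,j}(x\otimes1)$. We first show that
$$\bigcap_{j=1}^k\ker L_j\subseteq\mathcal A_k'.\tag{16}$$

For $y\in\mathcal L(A)$ we have $\mathrm{ad}_F(y\otimes1)=[F_A,y]\otimes1+[F_I,y\otimes1]$, and the last term has zero partial trace over $B$. By induction, if $x$ lies in the left side of (16), then $[s,\mathrm{ad}^{\,q}_{F_A}x]=0$ for all $q<k$ and all slices $s$ of $F_I$.

Put $c_{p,q}=[\mathrm{ad}^{\,p}_{F_A}s,\mathrm{ad}^{\,q}_{F_A}x]$. The identity $c_{p+1,q}=[F_A,c_{p,q}]-c_{p,q+1}$ shows, by induction on $p$, that $c_{p,q}=0$ whenever $p+q<k$. Taking $q=0$ proves (16). Since the dimension is finite,
$$\|x-\mathcal Dx\|_2^2\le C\sum_{j=1}^k\|L_jx\|_2^2.\tag{17}$$

Let $Y_tx=\mathcal P\big(e^{itF}(x\otimes1)e^{-itF}\big)$. Then
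$$\|Y_tx\|_2^2=d_B\big(\|x\|_2^2-\|\mathcal S_tx\|_2^2\big),\qquad Y_t=\sum_{j=1}^k\frac{(it)^j}{j!}L_j+O(|t|^{k+1}).$$
The matrix $(l^j)_{l,j=1}^k$ is invertible. Evaluating at $t=\tau,\dots,k\tau$ therefore gives
$$\tau^j\|L_jx\|_2\le C\Big(\sum_{l=1}^k\|Y_{l\tau}x\|_2+\tau^{k+1}\|x\|_2\Big).$$
Put $T_l=\mathcal S_{l\tau}^\dagger\mathcal S_{l\tau}$, so that $0\le T_l\le1$ on the Hilbert space $\mathcal L(A)$. With (17) we obtain the operator inequality
$$1-\mathcal D\le C\Big(\tau^{-2k}\sum_{l=1}^k(1-T_l)+\tau^2\Big).\tag{18}$$

The $T_l$ need not commute, so we combine them into one contraction. Let $Q=T_k\cdots T_1$ and $\Gamma=1-Q^\dagger Q$. Given $x$, put $x_0=x$, $x_l=T_lx_{l-1}$ and $q=\langle x,\Gamma x\rangle$. Then
$$\|x_{l-1}-x_l\|_2^2\le\langle x_{l-1},(1-T_l)x_{l-1}\rangle\le\|x_{l-1}\|_2^2-\|x_l\|_2^2\le q .$$
The triangle inequality gives $\|(1-T_l)^{1/2}x\|_2\le l\sqrt q$. Thus $\sum_l(1-T_l)\le k^3\Gamma$, and (18) becomes
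$$1-\mathcal D\le C(\tau^{-2k}\Gamma+\tau^2).$$

Let $P$ be the spectral projection of $\Gamma$ for $[1/m,1]$. Split $x=Px+(1-P)x$ and apply the last inequality to the second part. This gives
$$1-\mathcal D\le2P+C\Big(\frac{\tau^{-2k}}m+\tau^2\Big).\tag{19}$$

We now pass to $m$ copies. Put $\delta_l=1-\|\mathcal S_{l\tau}^{\otimes m}K\|_2^2$. Since $0\le T_l^{\otimes m}\le1$, we have $\|K-T_l^{\otimes m}K\|_2^2\le\delta_l$. Telescoping gives $\|K-Q^{\otimes m}K\|_2\le\sum_l\sqrt{\delta_l}$, and hence
$$\big\langle K,\big(1-(1-\Gamma)^{\otimes m}\big)K\big\rangle=1-\|Q^{\otimes m}K\|_2^2\le2\sum_l\sqrt{\delta_l}.\tag{20}$$

For $g_1,\dots,g_m\in[0,1]$,
$$\frac1m\#\{i:g_i\ge1/m\}\le\min\Big\{1,\sum_ig_i\Big\}\le2\Big(1-\prod_i(1-g_i)\Big).$$
The operators $\Gamma^{(1)},\dots,\Gamma^{(m)}$ commute, so this inequality and (20) give
$$\sum_i\langle K,P^{(i)}K\rangle\le4m\sum_l\sqrt{\delta_l}.$$
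Applying (19) at each position and summing over $i$ completes the proof. ∎
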